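\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}

\title{St\"ackel Equivalence of Abundant Superintegrable Systems,\\ and the Scheme of Flat Realisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flat realisations of a St\"ackel class of non-degenerate second-order superintegrable systems are cut out by quadrics. Their variety determines the class in dimension~2, but not in dimension~3. It is shown that, for abundant systems, the \emph{scheme} defined by the same quadrics determines the class in every dimension $n\leq9$, and in all dimensions for Riemannian and Lorentzian systems. A necessary and sufficient criterion is obtained for arbitrary dimension and signature. For every $n\geq14$ there are continuous families of classes with the same scheme.
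\end{abstract}

\section{Introduction}

Second-order superintegrable systems are commonly studied up to St\"ackel transformations, or coupling-constant metamorphosis \cite{BKM,HGDR}. The non-degenerate systems fall into six St\"ackel classes in dimension~2 \cite{Kress07}, and into ten on conformally flat spaces of dimension~3 \cite{CK}. In arbitrary dimension, Kress, Sch\"obel and Vollmer describe the \emph{abundant} systems by the value of a structure tensor at a point \cite{KSV23,KSV24}. This description has been related to affine hypersurfaces \cite{CV} and to Frobenius algebras \cite{V26}. Every non-degenerate example in this literature is abundant.

Vollmer \cite{V21} found a way to recognise a class from the metric and the potentials alone. The metrics in a St\"ackel class span a projective space, in which the flat ones form an intersection $\mathcal F$ of quadrics. He proved that the variety $\mathcal F$ determines the class in dimension~2. He also observed that in dimension~3 it is usually a single point, and concluded that the method does not extend beyond surfaces.

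The present paper shows that the method does extend if $\mathcal F$ is given the scheme structure defined by its quadrics. The single points are in general non-reduced, and their local rings carry the missing information. For abundant systems of dimension $n\geq3$ we prove the following.
\begin{enumerate}\itemsep=0pt
\item The scheme $\mathcal F$ determines the St\"ackel class if $n\leq9$. It does so for every $n$ if the system is Riemannian or Lorentzian (Theorem~\ref{thm:main}).
\item In general, $\mathcal F$ determines the class if and only if its local rings satisfy an explicit condition on invariant bilinear forms (Theorem~\ref{thm:criterion}).
\item For every $n\geq14$ there is a family of classes with $\lfloor n/7\rfloor-1$ parameters on which $\mathcal F$ is constant (Theorem~\ref{thm:failure}). The quadrics at one point still separate these classes, and indeed all classes (Proposition~\ref{prop:Q}).
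\end{enumerate}
For $10\leq n\leq13$ we do not decide whether the criterion always holds.

The proof in \cite{V21} inspects a known list of systems, which is not available here. We instead compute $\mathcal F$ in all dimensions at once. With one exception it is the spectrum of a Frobenius algebra modulo its socle, and the main task is to decide when the socle can be restored uniquely.

\section{Preliminaries}

We work over $\C$, on a connected manifold $M$ of dimension $n\geq3$ with a holomorphic metric $g$. Real-analytic systems are complexified, and St\"ackel classes are always complex classes. Repeated indices are summed.

A function $K^{ij}p_ip_j+W$ is an integral of $H=g^{ij}p_ip_j+V$ if and only if $K$ is a Killing tensor and ${\rm d}W=K{\rm d}V$. The system is \emph{second-order superintegrable} if it has $2n-1$ functionally independent integrals of this form. Let $\mathcal U$ be the space of potentials compatible with all of its Killing tensors.

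\begin{Definition}[\cite{KSV23}]
The system is \emph{abundant} if its Killing tensors have no common non-trivial invariant subspace, if it is non-degenerate, i.e., $\dim\mathcal U=n+2$, and if it has the maximal number $\frac12n(n+1)$ of linearly independent Killing tensors.
\end{Definition}

Abundant \emph{conformally} superintegrable systems are defined in the same way \cite{KSV24}. There the Poisson bracket of an integral with $H$ may be a multiple of $H$, and one requires $\frac12n(n+1)-1$ trace-free conformal Killing tensors. On conformally flat spaces of dimension~3, non-degeneracy implies abundance \cite{KKM3}.

\begin{Definition}
The \emph{St\"ackel transform} by $0\neq U\in\mathcal U$ replaces $(g,\mathcal U)$ by $(Ug,\mathcal U/U)$. The \emph{St\"ackel class} of a system is its class under the equivalence relation generated by St\"ackel transforms, changes of coordinates and restriction to connected open subsets.
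\end{Definition}

\begin{Observation}[\cite{V21}]
The space $\mathcal V=\mathcal Ug$ and its projectivisation $\mathcal W$ are invariant under St\"ackel transforms.
\end{Observation}

Conversely, two systems with the same $\mathcal V$ are St\"ackel transforms of each other, because both metrics lie in $\mathcal V$. We need one result from the structure theory; its equations are also collected in \cite[Section~2.2]{V24}. The nowhere dense set where the structure tensor is singular is removed from~$M$.

\begin{Theorem}[\cite{KSV24}]\label{thm:KSV}
An abundant (conformally) superintegrable system of dimension $n\geq3$ is conformally flat. Choose local coordinates $y$ and write the elements of $\mathcal V$ as $V\,{\rm d}y_i{\rm d}y_i$. Then these functions $V$ are the solutions of a system
\begin{equation}\label{eq:wilczynski}
(V_{ij}+3c_{ijk}V_k)_\circ=\tau_{ij}V ,
\end{equation}
where subscripts on $V$ are derivatives and $\circ$ is the trace-free part in $i,j$. The tensor $c$ is totally symmetric, and the Weyl part of $c_{ika}c_{jla}-c_{jka}c_{ila}$ vanishes. Both $\tau$ and the first derivatives of $c$ are universal polynomials in $c$. In particular, the value of $c$ at one point determines $\mathcal V$.
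\end{Theorem}

A \emph{Frobenius algebra} is here a finite-dimensional commutative associative unital algebra $A$ that admits a linear form $\theta$ for which $\langle a,b\rangle=\theta(ab)$ is non-degenerate. Isomorphisms need not preserve $\theta$. The algebra is a product of local factors $A_i$. The socle of $A_i$ is the annihilator of its maximal ideal and has dimension one. We write $\soc A$ for the sum of these socles; a factor $\C$ is its own socle.

\section{Method}

In this section we define the two schemes that serve as invariants and compute them. At each point $o\in M$, the components of the covariant tensor $V\cdot\mathrm{Riem}(Vg)$ are quadratic forms in $Vg\in\mathcal V$. A change of the reference metric $g$ multiplies them by a non-zero number.

\begin{Definition}
The \emph{scheme of flat realisations} $\mathcal F\subset\mathcal W$ is the closed subscheme defined by these quadrics for all $o\in M$. For fixed $o$, let $\mathcal Q_o$ be the subscheme of the affine chart $V(o)\neq0$ defined by the quadrics at $o$ alone.
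\end{Definition}

These are the scheme versions of the varieties $\mathcal F$ and $\mathcal Q$ of \cite{V21}. By analyticity, $\mathcal F$ is unchanged if $M$ is replaced by an open subset, so it is an invariant of the St\"ackel class. Since the Weyl tensor vanishes, the quadrics are spanned by the components of $V^2$ times the Schouten tensor of $V{\rm d}y_i{\rm d}y_i$, namely
\begin{equation}\label{eq:quadrics}
Q_{ij}=\tfrac34V_iV_j-\tfrac12VV_{ij}-\tfrac18\delta_{ij}V_kV_k .
\end{equation}

To solve these equations we use a normal form. It is a conformally invariant version of the construction from Frobenius algebras in \cite{V26}, written on the null cone as in \cite{KMS}. For a Frobenius algebra $A$ of dimension $n+2$, put
\[
M_A=\{[x]\in\mathbb P(A)\colon \theta(x^2)=0,\ x\text{ invertible}\},\qquad
\mathcal V_A=\{\ell(x^{-2})\,\theta({\rm d}x^2)\colon \ell\in A^*\}.
\]
These tensors descend from the cone to the connected manifold $M_A$. Units of $A$ have square roots, so any other admissible linear form is $\theta(x_0^2\,\cdot)$ for a unit $x_0$. The substitution $x\mapsto x_0x$ therefore shows that $(M_A,\mathcal V_A)$ depends only on $A$. It also allows us to assume that a given point of $M_A$ is $o=[1]$, so that $\theta(1)=0$.

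Choose a null vector $\nu$ with $\theta(\nu)=1$ and an orthonormal basis $e_1,\dots,e_n$ of $E=\{1,\nu\}^\perp$. Then
\begin{equation}\label{eq:product}
e_i1=e_i,\qquad e_ie_j=\beta_{ij}1+c_{ijk}e_k+\delta_{ij}\nu,\qquad e_i\nu=\gamma_i1+\beta_{ik}e_k,
\end{equation}
with $c_{ijk}=\theta(e_ie_je_k)$, $\beta_{ij}=\theta(e_ie_j\nu)$ and $\gamma_i=\theta(e_i\nu^2)$. In particular the $e_i$ generate $A$. In the chart
\[
x=1+y-\tfrac12\langle y,y\rangle\nu,\qquad y=y_ie_i,
\]
we have $\theta({\rm d}x^2)={\rm d}y_i{\rm d}y_i$ and $x^{-2}=1-2y+3y^2+\langle y,y\rangle\nu+\cdots$. Thus $V=\ell(x^{-2})$ has at $o$ the derivatives
\begin{equation}\label{eq:jet}
V=\ell(1),\qquad V_i=-2\ell(e_i),\qquad V_{ij}=6\ell(e_ie_j)+2\delta_{ij}\ell(\nu).
\end{equation}

\begin{Lemma}\label{la:model}
The space $\mathcal V_A$ belongs to an abundant conformally superintegrable system. Its tensor $c$ at $o$ is the one in~\eqref{eq:product}.
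\end{Lemma}

\begin{proof}
By \eqref{eq:product} and \eqref{eq:jet}, the values $V$, $V_i$, $V_{kk}$ at $o$ determine $\ell$. Hence $\dim\mathcal V_A=n+2$. The same formulas give \eqref{eq:wilczynski} at $o$ with the stated $c$.

The integrals are modelled on the usual $\mathfrak{sl}_2$ Casimir functions, cf.~\cite{BH}. Identify $T^*A$ with $A\times A$, write $\ell=\theta(u\,\cdot)$, and set, for $a\in A$,
\[
X_-=x^2,\quad X_0=xp,\quad X_+=p^2+ux^{-2},\qquad F_a=\theta(aX_-)\theta(aX_+)-\theta(aX_0)^2 .
\]
The flow of $\theta(X_+)$ is $\dot x=2p$, $\dot p=2ux^{-3}$. It gives $\dot X_-=4X_0$, $\dot X_0=2X_+$ and $\dot X_+=0$, so $\dot F_a=0$. The function $F_a$ is also invariant under $(x,p)\mapsto(sx,p/s)$ and $p\mapsto p+sx$. It therefore descends to the symplectic reduction at $\theta(X_-)=\theta(X_0)=0$, which is $T^*M_A$.

For a metric $\rho\,\theta({\rm d}x^2)$, with $\rho$ homogeneous of degree $-2$, the Hamiltonian is $H=\theta(X_+)/\rho$. So $\{F_a,H\}=\rho\{F_a,\rho^{-1}\}H$, and $F_a$ is a conformal integral whose kinetic part does not depend on $\ell$. For $a\in E$ this kinetic part equals $-\langle a,p\rangle^2$ at $o$. These squares span all quadratic forms, which gives irreducibility and the required number of tensors.

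Finally, take $V(o)=0$ and ${\rm d}V(o)=s\eta$, with $\eta$ and $p$ independent. The differential at $(o,p)$ of the integral with tensor $K$ is $(sK\eta+O(1),2Kp)$ as $s\to\infty$. The map $K\mapsto(K\eta,Kp)$ has rank $2n-1$. Hence generic potentials have $2n-1$ functionally independent integrals.
\end{proof}

\begin{Lemma}\label{la:normal}
Near any point, the space $\mathcal V$ of an abundant system has the form $\mathcal V_A$. For a real system of signature $(n-q,q)$, the pair $(A,\theta)$ has a real form of signature $(n-q+1,q+1)$.
\end{Lemma}

\begin{proof}
Take the tensor $c$ of Theorem~\ref{thm:KSV} at the given point. The condition on the Weyl part means that there is a unique symmetric $\beta$ for which
\begin{equation}\label{eq:beta}
c_{ika}c_{jla}+\beta_{ik}\delta_{jl}+\delta_{ik}\beta_{jl}\quad\text{is symmetric in }i,j.
\end{equation}
Let $A$ be the vector space with basis $1,e_1,\dots,e_n,\nu$ and the scalar product used above. For any $\gamma$, the right-hand sides of \eqref{eq:product} define self-adjoint operators $L_i$ on $A$. We choose $\gamma$ so that they commute.

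The commutator $[L_i,L_j]$ is skew-adjoint and kills $1$. By \eqref{eq:beta} it has no component from $E$ to $E$. It is therefore determined by the linear form $Y_{ij}$ with $[L_i,L_j]y=Y_{ij}(y)1$ for $y\in E$. Explicitly,
\[
Y_{ij}(y)=(c_{jka}\beta_{ia}-c_{ika}\beta_{ja})y_k+\gamma_iy_j-\gamma_jy_i .
\]
Since $\langle[L_i,[L_j,L_k]]y,y\rangle=2y_iY_{jk}(y)$, the Jacobi identity gives
\[
y_iY_{jk}+y_jY_{ki}+y_kY_{ij}=0 .
\]
The Koszul complex of $y_1,\dots,y_n$ is exact in degree $2<n$. Thus $Y_{ij}=\gamma_i'y_j-\gamma_j'y_i$ with constants $\gamma'_i$, and exactly one choice of $\gamma$ makes $Y$ vanish.

The commuting operators $L_i$ have the cyclic vector $1$. Evaluation at $1$ identifies the algebra they generate with $A$, and $\theta=\langle1,\cdot\rangle$ makes it a Frobenius algebra. Lemma~\ref{la:model} and Theorem~\ref{thm:KSV} now give $\mathcal V=\mathcal V_A$. The construction is tensorial and $\beta,\gamma$ are unique, so real data give a real form.
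\end{proof}

We describe schemes by their points with values in an arbitrary commutative $\C$-algebra $\Lambda$. Put $\omega=2\nu+e_ke_k$. Then $\theta(\omega a)$ is the trace of multiplication by $a$. The component of $\omega$ in each local factor is thus non-zero and orthogonal to the maximal ideal, so
\begin{equation}\label{eq:socle}
\omega A=\soc A .
\end{equation}

\begin{Proposition}\label{prop:Q}
For every $o\in M_A$ we have $\mathcal Q_o\cong\Spec A$. Consequently, two abundant systems are St\"ackel equivalent if and only if their schemes $\mathcal Q_o$, taken at any two points, are isomorphic.
\end{Proposition}

\begin{proof}
A point of the chart $V(o)\neq0$ is a linear map $\ell\colon A\to\Lambda$ with $\ell(1)=1$. By \eqref{eq:quadrics} and \eqref{eq:jet}, it lies in $\mathcal Q_o$ if and only if
\begin{equation}\label{eq:Qo}
\ell(e_ie_j)-\ell(e_i)\ell(e_j)=s\,\delta_{ij},\qquad s=-\tfrac16\big(2\ell(\nu)+\ell(e_k)\ell(e_k)\big).
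\end{equation}
Assume this, and put $\chi=\ell-s\theta$ and $\hat e_i=e_i-\chi(e_i)\in A\otimes\Lambda$. The functional $\chi(\hat e_i\,\cdot)$ vanishes on $1$ and on $E$, so it equals $t_i\theta$ for some $t_i\in\Lambda$. For a fixed $j\neq i$,
\[
t_i=t_i\,\theta(\hat e_je_j)=\chi(\hat e_i\hat e_je_j)=t_j\,\theta(\hat e_ie_j)=0\qquad\text{(no summation)}.
\]
Since the $e_i$ generate $A$, the map $\chi$ is an algebra homomorphism. The second equation in \eqref{eq:Qo} now reads $-6s=\chi(\omega)+2s$. Hence
\begin{equation}\label{eq:character}
\ell=\chi+s\theta,\qquad s=-\tfrac18\chi(\omega).
\end{equation}
Conversely, \eqref{eq:character} solves \eqref{eq:Qo} for every homomorphism $\chi\colon A\to\Lambda$. This proves $\mathcal Q_o\cong\Spec A$.

By Lemma~\ref{la:normal}, the isomorphism type of $\mathcal Q_o$ is locally constant on $M$, so it is an invariant of the class. It determines $A$, and hence $\mathcal V_A$.
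\end{proof}

\begin{Example}\label{ex:osc}
If $c=0$, then $\beta=0$ and $\gamma=0$. So $e_ie_j=\delta_{ij}\nu$ and $e_i\nu=\nu^2=0$, and we call this algebra $A_{\rm osc}$. Here $x^{-2}=1-2y+4\langle y,y\rangle\nu$, which gives the isotropic harmonic oscillator.
\end{Example}

\begin{Proposition}\label{prop:F}
If $A\not\cong A_{\rm osc}$, then $\mathcal F\cong\Spec(A/\soc A)$. For the oscillator, $\mathcal F\cong\Spec A_{\rm osc}$.
\end{Proposition}

\begin{proof}
We first work in the chart $V(o)\neq0$, where $\mathcal F\subset\mathcal Q_o$, and use \eqref{eq:character}.

Suppose that $\chi(\omega)=0$, and put $a_i=\chi(e_i)$. Then $\ell=\chi$ and $\chi(\nu)=-\frac12a_ka_k$, so
\[
V=\chi(x)^{-2}=\big(1+a_iy_i+\tfrac14a_ka_k\,y_iy_i\big)^{-2}.
\]
This is the conformal factor of a special conformal transformation. The quadrics \eqref{eq:quadrics} vanish on it identically in $a$ and $y$, so $\ell$ lies in $\mathcal F$.

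For the converse, let $A\not\cong A_{\rm osc}$. We claim that some null vector $y\in E$ has $\theta(y^3)\neq0$. Otherwise $\theta(y^3)=3v_iy_i\langle y,y\rangle$ for some $v$. Replacing $e_i$ by $e_i-v_i1$, and $\nu$ accordingly, would then give $c=0$, contrary to the assumption.

Let $\ell$ be a point of $\mathcal F$ and restrict $V$ to the null line $x=1+ty$. There $Q_{ij}y_iy_j=0$ reads $2VV''=3V'^2$. Differentiation gives $VV'''=2V'V''$, which at $t=0$ is
\[
\ell(y^3)=\ell(y)\,\ell(y^2).
\]
Insert \eqref{eq:character} and use $\theta(y)=\theta(y^2)=0$. The result is $s\,\theta(y^3)=0$, so $\chi(\omega)=0$. By \eqref{eq:socle}, the part of $\mathcal F$ in our chart is $\Spec(A/\soc A)$.

For the oscillator, take the universal point $\chi=\mathrm{id}$ of $\mathcal Q_o$. It gives $V=1-2y+\frac{6-n}2\langle y,y\rangle\nu$. Since $e_i\nu=\nu^2=0$, the products $V_iV_j$ and $VV_{ij}$ do not depend on $y$. The quadrics vanish at $o$ and hence everywhere, so $\mathcal Q_o\subset\mathcal F$.

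In both cases the closed points found are of the form $\chi(x)^{-2}$ and vanish nowhere on $M_A$. The charts $V(o)\neq0$ cover $\mathcal W$ as $o$ varies, so each of them contains all of $\mathcal F$.
\end{proof}

\section{Results}

By Proposition~\ref{prop:F}, we have to decide when a local Frobenius algebra can be recovered from its quotient by the socle. Such quotients were characterised by Teter \cite{Teter} through a symmetric self-duality of the maximal ideal, and their covers are studied in \cite{ET,EHM}. We need these covers up to isomorphism.

Let $R$ be a finite-dimensional nilpotent commutative associative algebra, such as the maximal ideal of a local ring of $\mathcal F$.

\begin{Definition}\label{def:tight}
Let $\mathcal B(R)$ be the space of symmetric bilinear forms $b$ on $R$ with $b(xy,z)=b(x,yz)$. A form is \emph{exact} if it equals
\[
\mu(xy)+d(x,y)+d(y,x),
\]
where $\mu$ is linear and $d$ is bilinear with $d(xy,z)=d(x,yz)+d(y,xz)$. The exact forms make up a subspace $\mathcal B_0(R)\subset\mathcal B(R)$, and we put $\mathcal H(R)=\mathcal B(R)/\mathcal B_0(R)$. We call $R$ \emph{tight} if the class of every non-degenerate $b\in\mathcal B(R)$ spans $\mathcal H(R)$.
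\end{Definition}

The space $\mathcal H(R)$ is obtained from the multiplication table by linear algebra. If it vanishes, $R$ is tight. Exact forms pull back to exact forms under homomorphisms.

For a non-degenerate $b\in\mathcal B(R)$, let $A(R,b)=\C1\oplus R\oplus\C\sigma$, with
\[
x\cdot y=xy+b(x,y)\sigma,\qquad x\cdot\sigma=\sigma^2=0\qquad(x,y\in R).
\]
This is a local Frobenius algebra, with $\theta$ the coefficient of $\sigma$. Conversely, let a local Frobenius algebra of dimension at least two have maximal ideal $\mathfrak m$. Its socle is $\mathfrak m^\perp$, so $\theta$ induces a non-degenerate form $b$ on $R=\mathfrak m/\soc\cong\mathfrak m\cap\ker\theta$, and the algebra is $A(R,b)$.

\begin{Lemma}\label{la:covers}
Suppose that $R$ has a non-degenerate form in $\mathcal B(R)$, and let $\Omega\subset\mathcal H(R)$ be the open set of classes of such forms. The group $\Aut R$ acts on $\mathcal H(R)$ through a finite group. The isomorphism classes of the algebras $A(R,b)$ correspond bijectively to the orbits of $\C^*\times\Aut R$ on $\Omega$. There is exactly one class if and only if $R$ is tight.
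\end{Lemma}

\begin{proof}
An isomorphism preserves the maximal ideal and the socle. So $A(R,b)\cong A(R,b')$ if and only if
\begin{equation}\label{eq:iso}
b'(\alpha x,\alpha y)=\kappa\,b(x,y)+\mu(xy)
\end{equation}
for some $\alpha\in\Aut R$, $\kappa\neq0$ and $\mu\in R^*$.

We use the orbit argument familiar from the Mather--Yau theorem \cite{MY}. Let $\Gamma$ be the identity component of the group of transformations \eqref{eq:iso} with $\kappa=1$. The tangent space to its orbit at $b\in\mathcal B(R)$ consists of the forms
\[
\mu(xy)+b(Dx,y)+b(x,Dy),
\]
where $D$ is a derivation of $R$. These forms are exact, with $d(x,y)=b(Dx,y)$. Hence $\Gamma$ preserves each coset $b+\mathcal B_0(R)$, and the identity component of $\Aut R$ acts trivially on $\mathcal H(R)$.

If $b$ is non-degenerate, every $d$ in Definition~\ref{def:tight} comes from a derivation in this way. The orbit of $b$ is then Zariski open in its coset. An affine space has at most one open orbit, so all non-degenerate forms in a coset are equivalent. This proves the bijection.

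The orbits in $\mathcal H(R)$ have dimension at most one, and $\{0\}$ is an orbit. Thus $\Omega$ is a single orbit exactly when $\mathcal H(R)=0$, or when $\dim\mathcal H(R)=1$ and $0\notin\Omega$. This is tightness.
\end{proof}

There is a dual test for exactness. Write $R=\n/I$, where $\n$ is the maximal ideal of $\mathcal O=\C[[z_1,\dots,z_r]]$ and $I\subset\n^2$. Thus $r=\dim R/R^2$. The value of $b\in\mathcal B(R)$ on two monomials depends only on their product. So $b(f,h)=G(fh)$ identifies $\mathcal B(R)$ with the space of functionals $G$ on $\n^2/\n I$. Put
\[
I^{(2)}=\{f\in I\colon\partial_if\in I\text{ for all }i\}\subset\n^3 .
\]

\begin{Lemma}\label{la:dual}
A form $G\in\mathcal B(R)$ is exact if and only if it vanishes on $I^{(2)}$. Hence $\mathcal H(R)^*=(I^{(2)}+\n I)/\n I$. In particular, $G$ is exact if, for some weights of the variables, all monomials of degree at least three on which $G$ is non-zero have the same non-zero weight.
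\end{Lemma}

\begin{proof}
With $G_i=d(z_i,\cdot)\in R^*$, the rule for $d$ gives $d(f,h)=G_i(h\,\partial_if)$. An exact form is thus $G=\mu+G_i\circ\partial_i$, and it vanishes on $I^{(2)}$.

Conversely, $I^{(2)}$ is the kernel of the map $\n^2\to R^{r+1}$, $f\mapsto(f,\partial_1f,\dots,\partial_rf)$. A form that vanishes on it can therefore be written as $\mu+G_i\circ\partial_i$. Define $d$ by the formula above. It vanishes for $h\in I$. It vanishes for $f\in I$ because $d(f,h)=G(fh)-\mu(fh)-d(h,f)$. So $d$ is defined on $R$, and $G$ is exact.

For the last claim, let $w_i$ be the weights and $w$ the common weight. For $f\in I^{(2)}$ we have $\sum_iw_iz_i\partial_if\in\n I$, and so $w\,G(f)=G\big(\sum_iw_iz_i\partial_if\big)=0$.
\end{proof}

The condition $I^{(2)}\subset\n I$ is the analogue of the one that Eisenbud and Mazur \cite{EM} use to exclude non-trivial evolutions. We now look for sufficient conditions for tightness.

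\begin{Lemma}\label{la:basic}
If $R$ is positively graded, then $\mathcal H(R)=0$. Moreover, restriction of forms gives $\mathcal H(R_1\oplus R_2)=\mathcal H(R_1)\oplus\mathcal H(R_2)$.
\end{Lemma}

\begin{proof}
Let $D$ be the grading derivation. The operator $b\mapsto b(D\cdot,\cdot)+b(\cdot,D\cdot)$ on $\mathcal B(R)$ has positive eigenvalues and takes values in $\mathcal B_0(R)$. This proves the first claim.

For $R=R_1\oplus R_2$, the mixed part $b_{12}$ of a form vanishes on $R^2\times R$, because $R_1R_2=0$. So it is exact, with $d=\frac12b_{12}$. The second claim follows by pulling back along the inclusions and projections.
\end{proof}

From now on $R$ carries a non-degenerate form $b\in\mathcal B(R)$, so that its annihilator is $\Ann R=(R^2)^\perp$. Call $R$ \emph{essential} if $\Ann R\subset R^2$. In this case
\begin{equation}\label{eq:dim}
\dim R=2r+m,\qquad m=\dim R^2/\Ann R=\operatorname{rank}b|_{R^2}.
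\end{equation}
In general, let $Z$ be a complement of $R^2\cap\Ann R$ in $\Ann R$. Every non-degenerate $b$ splits $R$ orthogonally as $Z^\perp\oplus Z$. The summand $Z^\perp\cong R/Z$ is essential and has $\dim(R^2\cap\Ann R)$ generators. We call it the \emph{essential part}. By Lemma~\ref{la:basic} it has the same $\mathcal H$ as $R$, and $R$ is tight if its essential part is.

\begin{Lemma}\label{la:two}
If $r\leq2$, then $R$ is tight. If $\dim R\leq6$, then $\mathcal H(R)=0$.
\end{Lemma}

\begin{proof}
For $r\leq1$ the algebra is graded. Let $r=2$. Then $A(R,b)=\mathcal O/J$ with $J=I\cap\ker G$. A Gorenstein ideal of codimension two has two generators \cite[Corollary~21.20]{Eis}. In characteristic zero, the Jacobian determinant of the generators of a zero-dimensional complete intersection spans the socle \cite{SS}.

If $b$ does not span $\mathcal H(R)$, Lemma~\ref{la:dual} gives $f\in I^{(2)}\setminus\n I$ with $G(f)=0$. Then $f\in J\setminus\n J$, so $J=(f,h)$ for some $h\in\n^2$. The Jacobian of $f,h$ lies in $\n I\subset J$, which is a contradiction. This proves the first claim.

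For the second claim we may take $R$ essential, and we show that it is graded. If $m=0$, then $R^3=0$ and this is clear. By \eqref{eq:dim}, the only remaining case is $r=2$ with $\mathcal O/J$ of length 7 or~8. Write $x,y$ for the variables. The ideal $J$ contains an element of order two, since otherwise the length is at least~9.

If some element of $J$ has a non-degenerate quadratic part, the Morse lemma gives $J=(xy,x^i+y^j)$ in suitable coordinates. Otherwise all quadratic parts are multiples of $x^2$, and Weierstrass preparation gives
\[
J=\big(x^2-h_2(y),\ xh_1(y)+h_0(y)\big),
\]
with $h_2,h_1,h_0$ of orders at least $3,2,3$. The length is the order of $h_0^2-h_2h_1^2$, so $h_0$ has order at least~4. There are two cases.
\begin{itemize}\itemsep=0pt
\item If $h_1$ has order 2, use $x+h_0/h_1$ in place of $x$ and then reparametrise $y$. This gives $J=(x^2+y^j,xy^2)$.
\item If $h_1$ has order at least 3, then $h_0$ has order 4. The initial forms $x^2$ and $y^4+\kappa xy^3$ are coprime, so $\n^5\subset J$. Using $y+\kappa x/4$ in place of $y$, we get $y^4\in J$. Preparing the first generator again gives $J=(x^2-\kappa'y^3,y^4)$.
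\end{itemize}
All these ideals are homogeneous for positive weights, and Lemma~\ref{la:basic} applies.
\end{proof}

\begin{Lemma}\label{la:nine}
If $\dim R\leq9$, then $R$ is tight.
\end{Lemma}

\begin{proof}
Take a counterexample of least dimension. It is essential, and $r\geq3$ by Lemma~\ref{la:two}. Choose a non-degenerate $b$ and a form $b'\notin\C b+\mathcal B_0(R)$. Write $b'=b(\phi\,\cdot,\cdot)$. Then $\phi$ is self-adjoint and $\phi(xy)=x\,\phi(y)$.

\emph{Step 1: we may assume that $\phi$ is nilpotent.} If $\phi$ has several eigenvalues, its generalised eigenspaces split $R$ into two orthogonal ideals. Both are tight by minimality, and the smaller one has $\mathcal H=0$ by Lemma~\ref{la:two}. Then $b$ spans $\mathcal H(R)$, which is false. So there is a single eigenvalue, and we subtract it.

The form $b'$ now descends to a non-degenerate, non-exact form on $R'=R/\ker\phi$. By Lemma~\ref{la:two}, the essential part of $R'$ has dimension at least 7. Hence $\dim\ker\phi$ is 1 or~2.

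\emph{Step 2: the kernel has dimension two.} Otherwise $R=\C[\phi]v$ for some $v$, and $v^2=h(\phi)v$ for a polynomial $h$. After multiplying $v$ by a unit of $\C[\phi]$, we have $v^2=\phi^jv$, where $j\geq1$ since $R$ is nilpotent. Then $\deg\phi^iv=i+j$ is a positive grading, contradicting Lemma~\ref{la:basic}.

Thus $\dim R=9$, and $R'$ is essential of dimension 7. Let $r',m'$ be its invariants in \eqref{eq:dim}. The number $m'$ is the rank of the nilpotent map induced by $\phi$ on $R^2/\Ann R$. So $m'<m\leq3$, and both numbers are odd. Hence $m'=1$ and $r'=r=3$.

The map induced by $\phi$ on $R/R^2=R'/R'^2$ is nilpotent, and it is non-zero because its corank is at most two. Choose $v$ with $w=\phi v\notin R^2$ and $\phi w\in R^2$. Then $w^2=v\,\phi w\in R^3$. So $R'$ has a generator $w$ with $w^2\in R'^3$.

\emph{Step 3: $b'$ is exact on $R'$.} Let $G$ be its functional. Since $m'=1$, we have $R'^4=0$, and $G$ vanishes on $\n^5$. The quartic part of $G$ pairs quadratic forms with rank one, so it is a fourth power. We can therefore choose generators $x,y,z$ such that $z^4$ is the only quartic monomial on which $G$ is non-zero. Since $G(w^2z^2)=0$, we can take $y=w$.

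By subtracting multiples of $z^2$ from the generators, we normalise $G(xz^2)=G(yz^2)=G(z^3)=0$. We still have $y^2\in R'^3$, so $G(xy^2)=G(y^3)=0$. The cubic monomials that remain are
\[
x^3,\quad x^2y,\quad x^2z,\quad xyz,\quad y^2z .
\]
The normalisation does not alter the values of $G$ on these five monomials. We may thus also use the substitutions $x\mapsto x+\lambda y$ and $z\mapsto z+\lambda'x+\lambda''y$, normalising again afterwards.
\begin{itemize}\itemsep=0pt
\item If $G(x^2y)\neq0$, they remove $x^3$, $x^2z$ and $xyz$. This leaves $z^4$, $x^2y$, $y^2z$.
\item If $G(x^2y)=0$ and $G(x^3)\neq0$, we remove $xyz$ when $G(y^2z)\neq0$, and then remove $x^2z$. This leaves $z^4$, $x^3$ and at most one of $y^2z$, $xyz$.
\item If $G(x^2y)=G(x^3)=0$, all remaining monomials have weight 8 for the weights $(3,3,2)$.
\end{itemize}
In the first two cases the exponent vectors are linearly independent, so suitable weights exist as well. By Lemma~\ref{la:dual}, $b'$ is exact. This contradiction proves the lemma.
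\end{proof}

We can now prove the main results. We say that $\mathcal F$ \emph{determines the St\"ackel class} of a system if every abundant system of the same dimension with an isomorphic scheme $\mathcal F$ is St\"ackel equivalent to it.

\begin{Theorem}\label{thm:criterion}
For an abundant system of dimension $n\geq3$, the scheme $\mathcal F$ is finite, of length at most $n+2$. The length is $n+2$ exactly for the class of the isotropic oscillator. For any other system, $\mathcal F$ determines the St\"ackel class if and only if the maximal ideal of each of its local rings is tight.
\end{Theorem}

\begin{proof}
The statements on the length follow from Lemma~\ref{la:normal} and Proposition~\ref{prop:F}. Exclude the oscillator, and let $R_1,\dots,R_k$ be the maximal ideals of the local rings of $\mathcal F$. By Propositions~\ref{prop:Q} and~\ref{prop:F}, the classes with this scheme correspond to the isomorphism classes of the algebras
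\begin{equation}\label{eq:fibre}
A(R_1,b_1)\times\dots\times A(R_k,b_k)\times\C^{\,l},\qquad l=n+2-k-\operatorname{length}\mathcal F ,
\end{equation}
with non-degenerate $b_i\in\mathcal B(R_i)$. The decomposition into local factors is unique. So there is one class if and only if each factor is unique, and Lemma~\ref{la:covers} completes the proof.
\end{proof}

\begin{Theorem}\label{thm:main}
The scheme $\mathcal F$ determines the St\"ackel class of an abundant system of dimension $n\geq3$ in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item[(i)] $n\leq9$;
\item[(ii)] the system is real of signature $(n-q,q)$ with $q\leq2$, for instance Riemannian or Lorentzian;
\item[(iii)] each local ring of $\mathcal F$ is positively graded or has embedding dimension at most two.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:criterion} we may exclude the oscillator, and we have to show that each $R_i$ in \eqref{eq:fibre} is tight. Since $\dim R_i\leq n$, case (i) follows from Lemma~\ref{la:nine}. Case (iii) follows from Lemmas~\ref{la:basic} and~\ref{la:two}.

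In case (ii), Lemma~\ref{la:normal} shows that real totally isotropic subspaces of $A$ have dimension at most three. Complex conjugation permutes the local factors $A_i$. If it moves $A_i$, the real form of $A_i\times\bar A_i$ has split signature. Then $\dim A_i\leq3$, and $R_i$ is tight.

If conjugation preserves $A_i$, consider the preimage of $R_i^2\cap\Ann R_i$ in the maximal ideal of $A_i$. It is real and totally isotropic, and it contains the socle. Hence $\dim(R_i^2\cap\Ann R_i)\leq2$. The essential part of $R_i$ thus has at most two generators, and $R_i$ is tight by Lemma~\ref{la:two}.
\end{proof}

\begin{Example}
Let $n=3$. By \eqref{eq:dim}, the essential part of each $R_i$ has at most one generator. This leaves the ten algebras of Table~\ref{tab:3D}, in agreement with the number of classes in \cite{CK}. In seven of them $\mathcal F$ is supported at one point, which is the ambiguity noticed in \cite{V21}. The lengths and tangent spaces separate all ten.
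\end{Example}

\begin{table}[ht]\centering
\caption{The St\"ackel classes in dimension 3. Here $C_k=\C[t]/(t^k)$. Each point of $\mathcal F$ is recorded as the pair (length, dimension of the Zariski tangent space).}\label{tab:3D}
\vspace{1mm}
\begin{tabular}{ll|ll}
\toprule
Algebra $A$ & Points of $\mathcal F$ & Algebra $A$ & Points of $\mathcal F$\\ \midrule
$\C^5$ & none & $C_4\times\C$ & $(3,1)$\\
$C_2\times\C^3$ & $(1,0)$ & $C_5$ & $(4,1)$\\
$C_2\times C_2\times\C$ & $(1,0)$, $(1,0)$ & $\C[s,t]/(st,s^2-t^2)\times\C$ & $(3,2)$\\
$C_3\times\C^2$ & $(2,1)$ & $\C[s,t]/(st,s^2-t^3)$ & $(4,2)$\\
$C_3\times C_2$ & $(2,1)$, $(1,0)$ & $A_{\rm osc}$ & $(5,3)$\\ \bottomrule
\end{tabular}
\end{table}

\begin{Example}
Let $R=\C^j$ have zero product, with $0\leq j<n$, and take $A=A(R,b)\times\C^{n-j}$. In the chart $x=\big(1+y'-\frac12y_iy_i\,\sigma,\,y''\big)$, where $y=(y',y'')\in\C^j\times\C^{n-j}$, we obtain the Euclidean potentials
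\[
V=a_0+a\Big(4\sum_{i\leq j}y_i^2+\sum_{i>j}y_i^2\Big)+\sum_{i\leq j}a_iy_i+\sum_{i>j}\frac{a_i}{y_i^2}.
\]
By Proposition~\ref{prop:F}, the scheme $\mathcal F$ is given by $a=0$, by $a_i=0$ for $i>j$, and by $a_ia_k=0$ for $1\leq i,k\leq j$. As a variety it is the same point for every $j$. As a scheme it has length $j+1$, which distinguishes these $n$ classes.
\end{Example}

Some restriction in Theorem~\ref{thm:main} is necessary. The examples that show this are connected sums, in the sense of \cite{AAM}, of copies of the Milnor algebra of Arnold's singularity $T_{3,3,4}$.

\begin{Theorem}\label{thm:failure}
Let $k\geq2$ and $n\geq7k$. There is a $(k-1)$-parameter family of abundant systems of dimension $n$ with isomorphic schemes $\mathcal F$, in which each St\"ackel class occurs only finitely often. In particular, for every $n\geq14$ there are systems whose class is not determined by $\mathcal F$.
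\end{Theorem}

\begin{proof}
Let $f=x^3+y^3+z^4+xyz$. Define a functional $G$ on $\mathcal O=\C[[x,y,z]]$ by
\[
G=[xyz]-\tfrac13[x^3]-\tfrac13[y^3]-\tfrac14[z^4],
\]
where $[h]$ extracts the coefficient of the monomial $h$. The functionals $G(h\,\cdot)$, $h\in\mathcal O$, form a space with the basis
\[
G,\quad [yz]-\tfrac13[x^2],\quad [xz]-\tfrac13[y^2],\quad [xy]-\tfrac14[z^3],\quad [z^2],\quad [x],\quad[y],\quad[z],\quad[1].
\]
With $J=\{h\colon G(h\,\cdot)=0\}$, the quotient $\mathcal O/J$ is therefore a local Frobenius algebra of dimension~9. It equals $A(R_0,b_0)$, where $\dim R_0=7$ and $b_0$ is given by $G$.

The partial derivatives $3x^2+yz$, $3y^2+xz$ and $4z^3+xy$ of $f$ lie in $J$, whereas $G(f\,\cdot)=\frac1{12}[1]$. So $f$ spans the socle, and $R_0=\n/I$ with $I=J+(f)$. Thus $f\in I^{(2)}$ and $G(f)\neq0$. By Lemma~\ref{la:dual}, $b_0$ is not exact.

Now consider the algebras
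\[
A\big(R_0^{\oplus k},\ \kappa_1b_0\oplus\dots\oplus\kappa_kb_0\big)\times\C^{\,n-7k},\qquad\kappa_i\neq0 .
\]
By Proposition~\ref{prop:F}, they all have $\mathcal F\cong\Spec\big(\C\oplus R_0^{\oplus k}\big)$. By Lemma~\ref{la:basic}, the $k$ copies of $b_0$ are linearly independent in $\mathcal H\big(R_0^{\oplus k}\big)$. Lemma~\ref{la:covers} then shows that each isomorphism type occurs for only finitely many ratios $(\kappa_1:\dots:\kappa_k)$. By Proposition~\ref{prop:Q}, the same holds for the St\"ackel classes of the systems in Lemma~\ref{la:model}. Rescaling by a non-zero potential makes these systems properly superintegrable \cite{KSV24}.
\end{proof}

\begin{Example}
For $n=14$ these systems live on the vector space $R_0\oplus R_0$ with the flat metric $b=b_0\oplus\kappa b_0$. Expanding $x^{-2}$ with $\nu=\sigma$ gives the quartic potentials
\[
V=a_0+b\big(a,\,-2y+3y^2-4y^3\big)+a_1\big(4b(y,y)-4b(y,y^2)+5b(y^2,y^2)\big),
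\]
where $a_0,a_1\in\C$, $a\in R_0\oplus R_0$, and powers are taken in $R_0\oplus R_0$. This is a direct product of two 7-dimensional systems, of the kind constructed in \cite{V26}. The St\"ackel class determines their relative mass $\kappa$ up to finitely many values, while $\mathcal F$ does not depend on it.
\end{Example}

\section{Discussion and generalisations}

\subsection{Comparison with established methods}

The method of \cite{Kress07} uses the quadratic algebra of a two-dimensional system. That of \cite{CK} uses the invariant theory of binary sextics and is tied to dimension~3. The structure tensor of \cite{KSV24} exists in every dimension, but its value depends on the base point, so inequivalent values can belong to the same class.

The scheme $\mathcal F$ has no such dependence. As in \cite{V21}, it requires no integrals of motion: one inserts the general potential into \eqref{eq:quadrics} and collects coefficients. Together with the two-dimensional theorem of \cite{V21}, Theorem~\ref{thm:main} shows that $\mathcal F$ is a complete invariant for $2\leq n\leq9$. Proposition~\ref{prop:F} does not hold for $n=2$, where only the trace of \eqref{eq:quadrics} has to vanish. This is why $\mathcal F$ can have positive dimension for surfaces only.

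\subsection{Conformal superintegrability}

Our proofs use only the space $\mathcal V$ and Theorem~\ref{thm:KSV}. The former is invariant under all conformal rescalings, and the latter holds for conformally superintegrable systems. Theorems~\ref{thm:criterion}, \ref{thm:main} and~\ref{thm:failure} therefore hold unchanged for conformal classes of abundant conformally superintegrable systems.

\subsection{The remaining dimensions}

The first dimension in which $\mathcal F$ fails to be a complete invariant lies between 10 and 14, and we have not determined it. By Theorem~\ref{thm:criterion}, it is the least dimension of a nilpotent algebra that has a non-degenerate invariant form and is not tight. By Theorem~\ref{thm:main}, a class that $\mathcal F$ does not determine has no Riemannian or Lorentzian member. In all cases the class can be identified from the scheme $\mathcal Q_o$ of Proposition~\ref{prop:Q}.

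\end{document}
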